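\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\om}{\omega}

\begin{document}

\title{Small-$x$ Structure of the Strange-Antistrange Asymmetry beyond the Leading Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
QCD evolution generates a difference between the strange and antistrange
distributions of the nucleon through a kernel $P^s$ which starts at three
loops. Its leading small-$x$ logarithms, $\alpha_s^n\ln^{2n-2}x$, were
recently explained. We resum the next tower, $\alpha_s^n\ln^{2n-3}x$, to all
orders and in closed form, for any number of colors and flavors. The
derivation extends the infrared evolution equations of Kirschner and Lipatov
by one logarithmic order and, like them, relies on soft and collinear
factorization. Four constants left open by the power counting are fixed at
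two and three loops, and all of them vanish. The result reproduces the known
$n_f^2$ term at four loops, and predicts the rest of the four-loop
coefficient and the five-loop one. For the helicity asymmetry
$\Delta s-\Delta\bar s$, both towers are absent at every order.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Deep inelastic and Drell-Yan experiments have shown that the nucleon sea is
not flavor blind. The excess of $\bar d$ over $\bar u$ is well
established~\cite{nmc,e866,seaquest}, and neutrino dimuon data allow a
difference between $s(x)$ and $\bar s(x)$~\cite{nutev}. Chang and
Peng~\cite{review} reviewed these asymmetries and the models proposed for
them.

The strange asymmetry need not be entirely non-perturbative. Catani et
al.~\cite{catani} pointed out that three-gluon exchange with the valence
quarks generates it from a symmetric input. This contribution is most
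important at small $x$~\cite{review}, and it has to be known before any
measured asymmetry is attributed to a kaon cloud. It is governed by the sea
part $P^s$ of the valence splitting function. Moch, Vermaseren and
Vogt~\cite{mvv} calculated $P^s$ at three loops. The $n_f^2$ part of the
four-loop term was obtained in Ref.~\cite{davies}, and Gehrmann et
al.~\cite{gmsy} completed that order this year.

At small $x$ each further loop brings two more powers of $\ln x$. For the
flavor non-singlet kernels $P^\pm$, the leading logarithms (LL) follow from
the infrared evolution equations of Kirschner and Lipatov~\cite{kl,bv}.
Bartels, Ermolaev and Ryskin~\cite{ber} extended the method to the polarized
singlet. The next-to-leading logarithms (NLL) and further towers have been
resummed for $P^+$ and the unpolarized singlet~\cite{velizhanin,dkmv}. The
kernel $P^s$ remained outside these results, and its $\ln^4x$ term at three
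loops came as a surprise~\cite{mvv}. Very recently,
Minamiguchi~\cite{mina} traced its leading logarithms to a two-gluon state
missing from the evolution equations. That is the closest earlier work, and
we claim no novelty at LL. We know of no resummation of $P^s$ beyond that
accuracy.

Here we obtain the NLL terms of $P^s$ to all orders. The result is given by
Eqs.~(\ref{eq:main}) and (\ref{eq:closed}), and its four- and five-loop
terms by Eqs.~(\ref{eq:four}) and (\ref{eq:five}). The argument is
diagrammatic, as is usual for such resummations. It takes three
factorization properties, listed in Section~\ref{sec:count}, as given and
does not prove them from the Lagrangian.

Section~\ref{sec:probe} introduces the amplitudes and the one-loop input.
In Section~\ref{sec:unpol} we derive the NLL equations, solve them and
compare with fixed-order calculations. The polarized sea is treated in
Section~\ref{sec:pol}. Open questions and conclusions follow in
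Sections~\ref{sec:future} and~\ref{sec:summary}.

\section{Probing the Quark-Antiquark Asymmetry}
\label{sec:probe}

\subsection{Evolution of $s-\bar s$}

We use the following notation:
\begin{itemize}
\item $a=\alpha_s/4\pi$, and $P=\sum_n a^{n+1}P^{(n)}$ in the
  $\overline{\rm MS}$ scheme.
\item $N$ is the number of colors, $C_F=(N^2-1)/2N$ and
  $\beta_0=\frac{11}{3}N-\frac{2}{3}n_f$.
\item $\gamma(\om)=\int_0^1dx\,x^{\om-1}P(x)$, so that $1/\om^{k+1}$
  corresponds to $(-\ln x)^k/k!$.
\item The LL and NLL terms of $\gamma$ are $a^n/\om^{2n-1}$ and
  $a^n/\om^{2n-2}$. We therefore count $a\sim\om^2$.
\end{itemize}

Flavor differences of $q\pm\bar q$ evolve with $\gamma^\pm$. The total
valence distribution $V=\sum_q(q-\bar q)$ evolves with
$\gamma^v=\gamma^-+\gamma^s$. Since $s-\bar s-V/n_f$ evolves with
$\gamma^-$, a strange sea which is symmetric at $Q_0$ acquires the asymmetry
\be
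(s-\bar s)(\om,Q)=\frac{V(\om,Q)}{n_f}
\left[1-\exp\left(-\int_{Q_0^2}^{Q^2}\frac{dk^2}{k^2}\,
\gamma^s(\om,a(k^2))\right)\right].
\label{eq:asym}
\ee

\subsection{Parton Amplitudes with a Cutoff}

Let ${\cal A}_{ij}$, with $i,j=q,g$, be the helicity-averaged forward
amplitude of two massless partons at squared energy $\hat s$. All virtual
transverse momenta are required to exceed a cutoff $\mu$. We project on
definite color and flavor in the $t$ channel, and on even or odd signature.

To include the running of the coupling we work in $d=4-2\epsilon$
dimensions at the fixed point $\epsilon=-\beta_0a+O(a^2)$. Scaling
dimensions at this point are scheme independent. They equal the
$\overline{\rm MS}$ anomalous dimensions, which do not depend on
$\epsilon$~\cite{bk}. The amplitude has mass dimension $2\epsilon$, and we
write
\be
{\cal A}^\pm=\mu^{2\epsilon}\int\frac{d\om}{2\pi i}
\left(\frac{\hat s}{\mu^2}\right)^{\om}\xi_\pm(\om)f^\pm(\om),
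\qquad \xi_\pm=\frac{e^{-i\pi\om}\pm1}{2}.
\label{eq:mellin}
\ee
The operator $-\mu^2\partial/\partial\mu^2$ then multiplies $f$ by
\be
\Omega=\om-\epsilon=\om+\beta_0a ,
\ee
the shift found for $P^+$ by Velizhanin~\cite{velizhanin}. Any other
dependence on $\epsilon$ is of relative order $a$ and lies beyond NLL. The
Born amplitude is a constant, and we normalize it as $f=aM/\om$.

Replacing one parton by a hard colorless probe gives an amplitude $T$. Its
cutoff dependence defines the anomalous dimension through
$-\mu^2\partial T/\partial\mu^2=T\gamma$.

\subsection{Color Channels and the One-Loop Kernel}

Near $\om=0$ the one-loop singlet kernel, in units of $a$, is
\be
K=\begin{pmatrix}
2C_F(\frac1\om-1)+3C_F & 2n_f(\frac1\om-1)\\[3pt]
-4C_F(\frac1\om+\frac12) & -4N(\frac1\om+\frac12)+\beta_0
\end{pmatrix}+O(\om).
\ee
The $1/x$ terms of the gluon channel are poles at $\om=1$, and they enter
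here only through the constants. In matrix form,
\be
K=\Big(\frac1\om+E\Big)M+b,\qquad
E={\rm diag}(-1,\tfrac12),\qquad b={\rm diag}(3C_F,\beta_0).
\label{eq:K}
\ee
The first term comes from real emission and the second from virtual
corrections. Only the product $M_{qg}M_{gq}$ matters, so we rescale the
gluon state to make $M$ symmetric.

By Bose symmetry, a helicity-averaged two-gluon state is symmetric in color
for even signature and antisymmetric for odd signature. It is therefore
absent from the odd color singlet, which determines $\gamma^v$. In the even
color octet it carries the tensor $d^{abc}$.

Equation~(\ref{eq:K}) holds in this octet channel as well. The virtual
terms $b$ are unchanged, and the uncanceled soft logarithm is the same for
quarks and gluons~\cite{bdk}. We treat that logarithm separately below. The
real terms change only by color factors. The diagonal ones become $C_F-N/2$
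in place of $C_F$, and $N/2$ in place of $N$. For the off-diagonal ones we
use $\{T^a,T^b\}=\delta^{ab}/N+d^{abc}T^c$. The squared overlap of
normalized quark and gluon states is then $(N^2-1)/4N$ in the singlet and
$(N^2-4)/8N$ in the octet. Table~\ref{tab:M} lists the resulting matrices,
with
\be
m=2C_F-N=-\frac1N,\qquad \rho=-2n_f\frac{N^2-4}{N}.
\ee
The color factor of $P^s$ is
${\cal D}\equiv n_fd^{abc}d^{abc}/N=-C_F\rho$, which is $40n_f/9$ in QCD.

\begin{table}[htb]
\begin{center}
\begin{tabular}{llccc}\hline
Color & Signature & $M_{qq}$ & $M_{gg}$ & $M_{qg}M_{gq}$\\ \hline\hline
singlet & even & $2C_F$ & $-4N$ & $-8C_Fn_f$\\
singlet & odd & $2C_F$ & -- & --\\
octet & even & $m$ & $-2N$ & $\rho$\\ \hline
\end{tabular}
\end{center}
\caption{Born matrices in the flavor-singlet channels. The flavor
non-singlet channels are obtained by dropping the gluon entries.}
\label{tab:M}
\end{table}

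\section{Unpolarized Asymmetry at Small $x$}
\label{sec:unpol}

\subsection{Evolution Equations beyond the Leading Logarithms}

\subsubsection{Counting of soft configurations}
\label{sec:count}

Differentiation with respect to $\mu$ selects the lines with
$k_T\approx\mu$. They connect subamplitudes of large invariant mass, which
are pointlike in the transverse plane and which we call blobs. We use three
known properties of QCD amplitudes.

\begin{itemize}
\item[(i)] At leading power a blob couples to a soft $t$-channel pair of
partons through its on-shell amplitude. Any further soft line is a gluon
with eikonal coupling~\cite{gribov,kl}.

\item[(ii)] Soft gluons exponentiate, with a dipole kernel through two
loops~\cite{ads}. In the forward limit they give~\cite{dgmw}
\be
-\mu^2\frac{\partial{\cal A}}{\partial\mu^2}\bigg|_{\rm soft}
=-2a\left[\Big(L-\frac{i\pi}{2}\Big){\bf T}_t^2
+i\pi{\bf T}_{s-u}^2\right]{\cal A}+O(a^2L),
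\label{eq:soft}
\ee
where $L=\ln(\hat s/\mu^2)$, the ${\bf T}^2$ are the squared color charges
in each channel, and ${\bf T}_{s-u}^2=({\bf T}_s^2-{\bf T}_u^2)/2$.

\item[(iii)] The rapidity evolution of a transversely pointlike operator is
multiplicative and depends only on its color representation~\cite{bdk}.
\end{itemize}

Consider a configuration with $n_p$ soft pairs and $n_g$ further soft
gluons. It has $n_p+1$ blobs, each of order $f\sim\om$. Each further gluon
costs a factor $a$ and yields at most one rapidity logarithm, worth
$1/\om$. It may instead yield the phase in Eq.~(\ref{eq:soft}), which
changes the signature. Since $\xi_-/\xi_+\approx-i\pi\om/2$, a change from
even to odd is also worth $1/\om$. The reverse change is worth $\om$ and
lies beyond NLL.

The configuration thus contributes at most $\om^{1+n_p+n_g}$ to $\Omega f$.
The LL terms have $n_p+n_g=1$. At NLL we need their first corrections,
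together with the leading terms of three further cases.

\begin{itemize}
\item \emph{Two pairs.} The blob between them is pointlike, so the two
transverse integrals are independent. Their product is already generated
by iterating the one-pair term.

\item \emph{Two gluons.} The term with two rapidity logarithms is an
iteration of Eq.~(\ref{eq:soft}), by (ii). A term with one logarithm and
one phase can remain.

\item \emph{One pair and one gluon.} A gluon which yields a rapidity
logarithm lies inside the rapidity interval spanned by one blob. By (iii)
it sees only the total color charge. Its transverse integral is then
independent of that of the pair, which is again an iteration. A term with
a phase can remain.
\end{itemize}
The remaining terms affect only the odd signature. We keep them with
unknown coefficients in Section~\ref{sec:valence}.

\subsubsection{Soft pairs and the octet amplitude}

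Let a soft pair carry momentum $k$ and a fraction $x\ll1$ of the target
momentum $p$, and let $p'$ be the projectile momentum. If the target blob
has squared mass $s_2$, then $-k^2=k_T^2(1+u)$ with $u=xs_2/k_T^2$. At
$k_T=\mu$, Eq.~(\ref{eq:mellin}) gives a discontinuity of this blob
proportional to $\om f(\om)\,(u/x)^\om$. The other blob depends on $k$ only
through $x$. The integral over $x$ therefore produces the product $fwf$,
with a diagonal weight $w$ given by the integral over $u$.

For a quark pair, the Dirac structure of the target blob is
$p\cdot\gamma/s_2$, and the trace is proportional to $k_T^2$. Including
the two propagators, the measure is $(dk_T^2/k_T^2)(du/u)(1+u)^{-2}$.

For a gluon pair, each blob is proportional to the tensor
\be
e^{\mu\nu}(p)=-g^{\mu\nu}+\frac{p^\mu k^\nu+k^\mu p^\nu}{p\cdot k}
-\frac{k^2p^\mu p^\nu}{(p\cdot k)^2},
\ee
and $e^{\mu\nu}(p)e_{\mu\nu}(p')=2(k_T^4+k^4)/(k^2+k_T^2)^2$. The measure
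is $(dk_T^2/k_T^2)\,du\,u^{-2}[1+(1+u)^{-2}]$. The pure power contributes
only at the threshold $s_2\sim\mu^2$, which we treat next, and the other
term is defined by continuation in $\om$.

Absorbing constant factors into $M$, we find
\begin{align}
w_q&=\om\int_0^\infty\frac{du\,u^{\om-1}}{(1+u)^2}=1-\om+O(\om^2),\nonumber\\
w_g&=-\frac{\om}{2}\int_0^\infty\frac{du\,u^{\om-2}}{(1+u)^2}
=1-\frac{\om}{2}+O(\om^2).
\end{align}
Thus $w=1-\om W$ with $W={\rm diag}(1,\frac12)$.

The threshold region and the virtual collinear corrections carry no
rapidity logarithm. At NLL they reduce to a constant matrix $aB$ on each
side of the amplitude. For the hard probe in the even singlet channel,
\be
\gamma=aB+wf .
\label{eq:probe}
\ee
We fix $B$ from the one-loop kernel, in the spirit of the collinear
improvement of the BFKL equation~\cite{ccs}. Comparison with
Eq.~(\ref{eq:K}) gives, in either color channel,
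\be
B=b+(E+W)M,\qquad E+W={\rm diag}(0,1).
\ee

In the octet ${\bf T}_t^2=N$, and $L$ acts on $f$ as
$-\partial/\partial\om$. From now on $f$ denotes the even octet amplitude
and $M$ its Born matrix. Collecting the terms, we obtain
\be
\Omega f=aM+2aN\frac{\partial f}{\partial\om}+fwf+a\,(B^Tf+fB).
\label{eq:octet}
\ee
Its first two orders give
\be
f_{qq}=\frac{am}{\om}+a^2\left[\frac{m^2-2Nm+\rho}{\om^3}
+\frac{-m^2+\frac32\rho+(6C_F-\beta_0)m}{\om^2}\right]+\dots
\label{eq:f2}
\ee

\subsubsection{The valence channel}
\label{sec:valence}

Let $\varphi$ be the odd color-singlet amplitude. Its only soft pair is
$q\bar q$, and the rapidity logarithm in Eq.~(\ref{eq:soft}) vanishes. The
phase connects it to the octet.

For $q\bar q$ scattering the $t$-channel projectors are $\Pi_1=1/N$ and
$\Pi_8=-2{\bf T}_1\cdot{\bf T}_2$. Under the singlet projection
${\bf T}_{s-u}^2$ acts as $2{\bf T}_1\cdot{\bf T}_2$. Since
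${\rm tr}({\bf T}_1\cdot{\bf T}_2)^2=(N^2-1)/4$, the singlet part of
${\bf T}_{s-u}^2\Pi_8$ is $-2C_F\Pi_1$. Dividing by $\xi_-$ gives the source
$-8aC_Ff_{qq}/\om$ of Ref.~\cite{kl}.

Adding every NLL term allowed by Section~\ref{sec:count}, we have
\begin{align}
(\Omega-6aC_F)\varphi={}&2aC_F+w_q\varphi^2
-\frac{8aC_F}{\om}\Big[(1+c_1\om)f_{qq}+c_0a\nonumber\\
&+c_qf_{qq}^2+c_gf_{qg}f_{gq}+2c_2\varphi f_{qq}+c_3\varphi^2\Big],
\label{eq:phi}\\
\gamma^v={}&3aC_F+w_q\varphi
-\frac{8aC_F}{\om}\big[c_2f_{qq}+c_3\varphi\big].
\label{eq:gv}
\end{align}
The origin of each constant is as follows.
\begin{itemize}
\item $c_1$ corrects the one-gluon term, and $c_0$ is the one-loop phase of
the boundary condition at $\hat s\sim\mu^2$.

\item $c_q$ and $c_g$ describe a gluon which joins the two sets of external
legs across a soft quark or gluon pair. Both blobs are then octets.

\item $c_2$ and $c_3$ describe a gluon with one or both ends on the pair,
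so that one or both blobs are odd singlets. The pair must then consist of
quarks. The probe acts as such a singlet blob, so the same constants appear
in Eq.~(\ref{eq:gv}).
\end{itemize}
The states $q\bar qg$ and $ggg$ each have a single $C$-odd color singlet.
Hence all constants except $c_0$ are pure numbers, and none depends on the
flavor channel.

The two-gluon term with one phase is proportional to
$aN\,\partial f_{qq}/\partial\om$. The LL part of Eq.~(\ref{eq:octet})
expresses it through terms already present in the bracket. A constant added
to $L$ in the octet equation merely shifts $\om$ in $f$, and is absorbed in
the same way.

Two of the constants can be removed at once. For large $N$ the flavor
non-singlet graphs are planar and have no $u$-channel cut, so the two
signatures coincide. In this limit $f_{qq}$ is negligible, and
$c_0a+c_3\varphi^2$ must vanish. The two terms start at different orders in
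$a$, so $c_3=0$. When $\varphi$ is eliminated between Eqs.~(\ref{eq:phi})
and (\ref{eq:gv}), the terms $c_2\varphi f_{qq}$ cancel. Renaming $c_1+c_2$
as $c_1$, we arrive at
\begin{multline}
(\gamma^v-3aC_F)(\Omega-3aC_F-\gamma^v)=2aC_F(1-\om)\\
\times\Big\{1-\frac4\om\big[(1+c_1\om)f_{qq}+c_0a+c_qf_{qq}^2
+c_gf_{qg}f_{gq}\big]\Big\}.
\label{eq:general}
\end{multline}
The same equation gives $\gamma^-$ if $\rho=0$, and $\gamma^+$ if the square
bracket is dropped.

We now insert Eq.~(\ref{eq:f2}) and expand. Labeling the terms by their
number of loops, we get
\begin{align}
(\gamma^--\gamma^+)_2&=-8C_F\left[\frac{m}{\om^3}
-\frac{m-c_1m-c_0}{\om^2}\right],\nonumber\\
(\gamma^--\gamma^+)_3&=-8C_Fm\left[\frac{3m}{\om^5}
+\frac{(c_1+c_q)m+(4-2c_1)N-2\beta_0}{\om^4}\right],\nonumber\\
\gamma^s_3&=8{\cal D}\left[\frac1{\om^5}
+\frac{\frac12+c_1+c_g}{\om^4}\right].
\label{eq:match}
\end{align}
The second line assumes $c_0=-c_1m$, which the two-loop result requires.
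The two highest logarithms of the known kernels are~\cite{cfp,mvv}
\begin{align}
P^{(1)-}-P^{(1)+}&=-4C_Fm\,(\ln^2x+2\ln x),\nonumber\\
P^{(2)-}-P^{(2)+}&=-C_Fm^2\ln^4x+\tfrac83C_Fm\,(2N-\beta_0)\ln^3x,\nonumber\\
P^{(2)s}&={\cal D}\left(\tfrac13\ln^4x-\tfrac23\ln^3x\right).
\end{align}
Since $m$, $N$ and $\beta_0$ are independent, the comparison gives
\be
c_0=c_1=c_q=c_g=0 .
\ee
This outcome was not assumed. It means that, with a cutoff on transverse
momentum, the phase term keeps its LL form at NLL. The $\beta_0$ term in
Eq.~(\ref{eq:match}) contains no free constant and also agrees.

Solving the quadratic equation gives our main result,
\be
\boxed{\;
\gamma^v=\frac\Omega2-\sqrt{\Big(\frac\Omega2-3aC_F\Big)^2
-2aC_F(1-\om)\Big(1-\frac{4f_{qq}}{\om}\Big)}\;}
\label{eq:main}
\ee
with $f$ determined by Eq.~(\ref{eq:octet}). The sea kernel is
$\gamma^s=\gamma^v-\gamma^v|_{\rho=0}$, where $\beta_0$ is held fixed.

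\subsection{Resummed Kernel of the Sea}

\subsubsection{Solution in closed form}

We write $f=F+h$, where $F$ solves the LL equation
$\om F=aM+2aNF'+F^2$. This equation involves a single matrix, so the scalar
solution of Ref.~\cite{kl} applies to each eigenvalue:
\be
F=\sqrt{2aN}\;G\Big(\frac{M}{2N},\frac{\om}{\sqrt{2aN}}\Big),\qquad
G(\nu,z)=\frac{\nu D_{\nu-1}(z)}{D_\nu(z)} .
\ee
Here $D_\nu$ is the parabolic cylinder function. The eigenvalues of $M$ are
$(m-2N\pm\Delta)/2$, with $\Delta^2=(m+2N)^2+4\rho$.

The NLL correction involves matrices which do not commute with $M$. It
obeys
\be
{\cal L}[h]\equiv\om h-2aNh'-Fh-hF
=-\om FWF+a\,(B^TF+FB-\beta_0F).
\label{eq:lin}
\ee
For constant matrices $X$, $Y$ and $C$, the LL equation implies
\begin{align}
{\cal L}[FXF]&=-\om FXF+a\,(MXF+FXM),\nonumber\\
{\cal L}[\om YF]&=-\om FYF+a\om YM-2aNYF,\nonumber\\
{\cal L}[aC]&=a\om C-a\,(CF+FC),
\end{align}
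together with the transpose of the second line.

We try $h=FXF+\om(YF+FY^T)+aC$. The terms quadratic in $F$ require
$X=W-Y-Y^T$, and the terms without $F$ require $C=-YM-MY^T$. The terms
linear in $F$ then agree if
\be
[Y,M]-2NY=R,\qquad R\equiv b-\tfrac12\beta_0+ME .
\ee
For a $2\times2$ matrix, three commutators with $M$ equal $\Delta^2$ times
one commutator. The solution is therefore
\be
Y=-\frac1{2N}\left(R+\frac{2N[R,M]+[[R,M],M]}{4N^2-\Delta^2}\right).
\ee
The denominator equals $4-N^{-2}-4\rho$ and is positive.
Equation~(\ref{eq:lin}) fixes each order in $a$ from the lower ones, so this
solution is unique as a power series. The octet amplitude at NLL is
\be
\boxed{\;f=F+F(W-Y-Y^T)F+\om\,(YF+FY^T)-a\,(YM+MY^T)\;}
\label{eq:closed}
\ee

\subsubsection{Predictions at four and five loops}

For explicit coefficients we set
$f=\sum_na^n(F_n/\om^{2n-1}+H_n/\om^{2n-2})$, with $F_1=M$ and $H_1=0$.
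Equation~(\ref{eq:octet}) becomes
\begin{align}
F_{n+1}={}&-2N(2n-1)F_n+\sum_{k=1}^nF_kF_{n+1-k},\nonumber\\
H_{n+1}={}&-4N(n-1)H_n+B^TF_n+F_nB-\beta_0F_n\nonumber\\
&+\sum_{k=1}^n\big(F_kH_{n+1-k}+H_kF_{n+1-k}-F_kWF_{n+1-k}\big).
\end{align}
Let $f^s=f_{qq}-f_{qq}|_{\rho=0}$. The recursion gives
\begin{align}
\frac{f^s}{\rho}={}&a^2\left[\frac1{\om^3}+\frac3{2\om^2}\right]
+a^3\left[\frac{4m-14N}{\om^5}+\frac{12C_F-16N-\beta_0}{\om^4}\right]
\nonumber\\
&+a^4\left[\frac{15m^2-108mN+236N^2+5\rho}{\om^7}
+\frac{\eta}{\om^6}\right]+\dots,\nonumber\\
\eta={}&-\tfrac{35}2m^2+2mN+248N^2+C_F(90m-264N)\nonumber\\
&+\beta_0(18N-10m)+4\rho .
\end{align}
Subtracting the equations for $\gamma^v$ and $\gamma^-$ gives
\be
\gamma^s(\Omega-2\gamma^--\gamma^s)=-8aC_F(1-\om)\frac{f^s}{\om}.
\ee
Through five loops we need only
\be
\gamma^-=a\left[\frac{2C_F}{\om}+C_F\right]
+a^2C_F\left[\frac{4C_F-8m}{\om^3}+\frac{4C_F+8m-2\beta_0}{\om^2}\right].
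\ee
Transforming to $x$ space, we find
\begin{align}
\frac{P^{(3)s}}{\cal D}={}&\frac{2C_F-3N}{15}\ln^6x
-\frac{2}{15}\,(4C_F+N-\beta_0)\ln^5x+\dots,
\label{eq:four}\\
\frac{P^{(4)s}}{\cal D}={}&\frac{84C_F^2-332C_FN+359N^2+5\rho}{5040}\ln^8x
\nonumber\\
&-\frac{134C_F^2-40C_FN-\frac{261}{2}N^2+(46N-44C_F)\beta_0-\rho}{630}
\ln^7x+\dots
\label{eq:five}
\end{align}
For $N=3$ these become
\begin{align}
P^{(3)s}&=n_f\left[-\frac{152}{81}\ln^6x
+\frac{32(4-n_f)}{81}\ln^5x+\dots\right],\nonumber\\
P^{(4)s}&=n_f\left[\frac{6157-50n_f}{3402}\ln^8x
+\frac{8050+1784n_f}{5103}\ln^7x+\dots\right].
\end{align}

It is instructive to write each order as its LL term times
$1+r/\ln(1/x)$. For four flavors, $r=2$, $0$ and $-1.70$ at three, four and
five loops. For comparison, $r=-16$ for $P^-$ at three loops. The modest
size of the first correction to $P^s$, seen at three loops in
Ref.~\cite{mvv}, thus persists in the next two orders.

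\subsubsection{Comparison with fixed-order results}

Table~\ref{tab:check} lists results which played no part in fixing the
constants. The $n_f^2$ term at four loops tests the treatment of the
running coupling and of the collinear terms of the gluon pair.

The even color singlet offers a separate test of the gluon sector. It obeys
Eq.~(\ref{eq:octet}) without the derivative, with the first matrix of
Table~\ref{tab:M}. By Eq.~(\ref{eq:probe}), an eigenvalue $\lambda$ of
$\gamma$ satisfies
\be
\det\big[(\Omega-\lambda-aB^T)\,w^{-1}(\lambda-aB)-aM\big]=0 .
\ee
The matrices $B$ and $B^T$ have equal diagonal elements in the eigenbasis
of the symmetric matrix $M$. To NLL accuracy it follows that
$\lambda(\Omega-\lambda)=a\om\lambda_0$, where $\lambda_0$ is an eigenvalue
of $K$. The three-loop trace is then ${\rm tr}(2K^3-3\beta_0K^2)/\om^2$. It
agrees with Ref.~\cite{vmv}, including the absence of an $n_f^2\ln^3x$
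term. This supports the statement that two soft pairs give no new
contribution.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}\hline
Quantity & Term & Coefficient & Fixed-order result\\ \hline\hline
$P^{(2)s}$ & $n_f\ln^4x$ & $\frac{40}{27}$ & agrees~\cite{mvv}\\
$P^{(2)-}-P^{(2)+}$ & $n_f\ln^3x$ & $-\frac{64}{81}$ & agrees~\cite{mvv}\\
$P^{(2)}_{qq}+P^{(2)}_{gg}$ & $\ln^4x$
 & $-\frac{11536}{81}+\frac{224}{9}n_f$ & agrees~\cite{mvv,vmv}\\
$P^{(2)}_{qq}+P^{(2)}_{gg}$ & $\ln^3x$
 & $\frac{2744}{27}+\frac{1232}{27}n_f$ & agrees~\cite{mvv,vmv}\\
$P^{(3)s}$ & $n_f\ln^6x$ & $-\frac{152}{81}$ & agrees~\cite{gmsy,mina}\\
$P^{(3)s}$ & $n_f^2\ln^5x$ & $-\frac{32}{81}$ & agrees~\cite{davies}\\
$P^{(3)s}$ & $n_f\ln^5x$ & $\frac{128}{81}$ & not compared\\ \hline
\end{tabular}
\end{center}
\caption{Coefficients of $x^0\ln^kx$ from the resummation, for $N=3$.}
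\label{tab:check}
\end{table}

The last entry can be extracted from the exact expression of
Ref.~\cite{gmsy}. We have not made that comparison, and we present the
$n_f\ln^5x$ coefficient as a prediction.

\section{Polarized Asymmetry at Small $x$}
\label{sec:pol}

The helicity asymmetry $\Delta s-\Delta\bar s$ obeys the analog of
Eq.~(\ref{eq:asym}), with a kernel $\Delta P^s$. The combination
$\sum_q(\Delta q-\Delta\bar q)$ is odd under charge conjugation but has
\emph{even} signature. Its color-singlet amplitude contains no two-gluon
state, since such a state is $C$-even. It receives no rapidity logarithm
from Eq.~(\ref{eq:soft}), since ${\bf T}_t^2=0$. The phase could only feed
it from the odd signature, which lies beyond NLL.

The flavor-singlet and non-singlet amplitudes therefore obey the same
equation at NLL, and their difference satisfies
\be
\Delta P^{(n-1)s}(x)=O(\ln^{2n-4}x)\qquad\mbox{for all } n\ge3 .
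\ee
This agrees with the three-loop result~\cite{mvvpol}, whose highest term is
$\ln^2x$.

\section{Perspectives}
\label{sec:future}

The most direct test is the color decomposition of the $\ln^5x$ term in
Eq.~(\ref{eq:four}). It probes the interplay of the octet gluon pair with
the soft-gluon logarithm, which the NLL entries checked above do not. The
five-loop terms can serve as endpoint constraints when $P^{(4)s}$ is
reconstructed from its moments.

Two towers are not enough for a numerical prediction of $s-\bar s$ at
present values of $x$. As for $P^+$~\cite{dkmv}, lower logarithms are
expected to matter, and the resummation should be matched to fixed order.
The next tower requires the transitions from odd to even signature, which
carry factors of $\pi^2$. Unexpected terms of this kind appear in $P^+$ at
four loops~\cite{gmsy,mv}, and their relation to the soft-gluon phase is
being studied~\cite{adelaja}.

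\section{Summary}
\label{sec:summary}

We have extended the small-$x$ resummation of the kernel which generates
$s-\bar s$ by one logarithmic order. Within the factorization stated in
Section~\ref{sec:count}, our findings are the following.

\begin{itemize}
\item The terms $\alpha_s^n\ln^{2n-2}x$ and $\alpha_s^n\ln^{2n-3}x$ of
$P^s$ are given for all $n$, $N$ and $n_f$ by Eqs.~(\ref{eq:main}) and
(\ref{eq:closed}).

\item All four matching constants vanish. The final equations contain only
the one-loop splitting functions, $\beta_0$ and two elementary integrals.

\item The result reproduces the known $n_f^2$ term at four loops. It
predicts the remaining four-loop NLL term and the five-loop one, and both
are modest corrections in QCD with four flavors.

\item Neither tower occurs in the kernel for $\Delta s-\Delta\bar s$, which
is less singular than $P^s$ by at least two powers of $\ln x$.
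\end{itemize}

\end{document}
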